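# Testing $H$-freeness on sparse graphs: near-linear query complexity and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random neighbor model, a tester explores a graph by asking for random neighbors of vertices. On every class of bounded expansion, $H$-freeness is known to be testable with a number of queries independent of the size of the input. We prove that $O(\epsilon^{-1}\log^{c}(1/\epsilon))$ queries suffice, with one-sided error, where $\epsilon$ is the proximity parameter and $c$ depends only on $H$. This is optimal up to the logarithmic factor.

Among monotone classes, this behavior characterizes bounded expansion: on any other such class, for every $\ell$, some tree requires $\Omega(\epsilon^{-\ell})$ queries. We also determine exactly the monotone classes on which $H$-freeness is testable with one-sided error for every $H$.

## 1 Introduction

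Suppose that an $n$-vertex graph contains so many copies of a small graph $H$ that deleting $\epsilon n$ edges cannot destroy them all. How much of the graph must one read to exhibit a copy? This is the problem of testing $H$-freeness with one-sided error. We study it in the *random neighbor model*, where the only available query returns a uniformly random neighbor of a given vertex. Degrees are unbounded and unknown to the tester.

In general $\Omega(1/\epsilon)$ queries are needed, since the input may consist of about $\epsilon n$ disjoint copies of $H$ together with isolated vertices. The natural upper bounds are far larger. At each vertex of a copy, only an $\epsilon$ fraction of the edges may be useful, and a breadth first search pays for this at every step.

**State of the art.** Czumaj and Sohler [7] proved that $H$-freeness is testable with constantly many queries on classes excluding a minor. Humeau, Kanté, Mock, Picavet and Vigny [13] extended this to classes of bounded expansion. Awofeso, Greaves, Lachish, Levi and Reidl [2] obtained the same extension, assuming only bounded $|H|$-admissibility. The analysis of [13] loses a factor of order $\epsilon$ per explored edge, so it yields a polynomial in $1/\epsilon$ whose degree grows with $H$. The recent tester of Peng and Yu [17] for induced subgraphs of outerplanar graphs likewise makes $\epsilon^{-O_H(1)}$ queries. We know of no earlier bound with an exponent independent of $H$, even for planar graphs.

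On the negative side, some cycles are not testable under bounded degeneracy [8], or under bounded $r$-admissibility for a fixed $r$ [3]. Lachish, Levi, Newman and Reidl [15] characterized the properties testable with one-sided error on all graphs of bounded degeneracy. The authors of [2] set the goal of characterizing the *classes* on which $H$-freeness is testable for every $H$, and [13] asks about nowhere dense classes.

**Our contribution.** We prove that every monotone class falls into exactly one row of the following table. Having *anchored cycles* is a combinatorial condition on families of edge-disjoint short cycles (Definition 5.1).

| Monotone class | Testing $H$-freeness with one-sided error |
|---|---|
| Bounded expansion | $O(\epsilon^{-1}\log^{c(H)}(1/\epsilon))$ queries, for every $H$ |
| Unbounded expansion, bounded degeneracy, anchored cycles | $\epsilon^{-O_H(1)}$ queries for every $H$, and the exponent is unbounded, already over trees |
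| Any other | Not testable for some $H$ |

The first row (Theorem 3.8) strengthens the main theorem of [13] to a nearly optimal bound. The lower bound in the second row (Theorem 4.4) also holds for two-sided error. The boundary between the last two rows (Theorem 5.6) settles the question of [2] for monotone classes. The upper bounds do not need monotonicity. The second row is nonempty, and the third contains a 2-degenerate nowhere dense class.

**Organization and techniques.** In Section 3 we cut $H$ into pieces, each with a procedure that samples its copies, and merge the pieces two at a time. The main tool is a recursive *race*, which filters the samples so that two pieces can be merged at polylogarithmic cost. Its analysis uses the device of Chiba and Nishizeki [6] of charging an edge to its cheaper end. The merging step is related to the contractions of [7] and to fraternal augmentations [16].

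In Section 4 we hide a tree behind nested noisy parity constraints. In Section 5 we study which vertices of a copy determine which others. Such dependency patterns also appear in [15], and our way of making them homogeneous follows Füredi's delta-system method [10].

## 2 Preliminaries

### 2.1 Graph notations

Graphs are finite and simple, and $n=|G|$ is the number of vertices of the input $G$. A class is *monotone* if it is closed under subgraphs. A *copy* of $H$ is an injective homomorphism $h\colon H\to G$. A *packing* is a set $\mathcal H$ of edge-disjoint copies, and $G[\mathcal H]$ is their union.

We call the vertices of $H$ *roles*. Given a coloring $\chi\colon V(G)\to V(H)$, a copy is *colored* if $\chi(h(x))=x$ for every role $x$. We then call $\chi(v)$ the role of $v$. For a set of copies, $N(v)$ is the number of copies containing $v$.

### 2.2 Sparsity

A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ later neighbors. Any $s$ of its vertices then span at most $ds$ edges.

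A class $\mathcal C$ has *bounded expansion* if, for every $r$, there is a bound on the average degree of the graphs that occur as subgraphs of members of $\mathcal C$ after subdividing each edge at most $r$ times. See [16] for the equivalence with the other usual definitions. Such a class has bounded degeneracy.

The graph $G\bullet K_k$ is obtained by replacing each vertex by a $k$-clique and each edge by a complete bipartite graph. A *depth-one minor* is obtained from a subgraph by contracting disjoint stars.

In an ordered graph, $u$ is *weakly $r$-reachable* from $v$ if $u$ is the least vertex of some $u$–$v$ path of length at most $r$. The number $\operatorname{wcol}_r(G)$ is the minimum, over all orders, of the largest number of vertices weakly $r$-reachable from one vertex.

We use three published facts.

- **(F1)** If $\mathcal C$ has bounded expansion and $k$ is fixed, then the depth-one minors of the graphs $G\bullet K_k$, $G\in\mathcal C$, form a class of bounded expansion [16].
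- **(F2)** Every graph of sufficiently large average degree has a $C_4$-free subgraph of any prescribed average degree or more [14].
- **(F3)** If $G$ has treewidth at most $t$, then $\operatorname{wcol}_r(G)\le\binom{r+t}{t}$ [11].

### 2.3 Property testing and complexity

The graph $G$ is *$\epsilon$-far* from $H$-free if more than $\epsilon n$ edges must be deleted to destroy all copies of $H$. A tester knows $n$ and the names of the vertices. A query at $v$ returns an independent uniform neighbor of $v$, or reports that $v$ is isolated.

A *tester on $\mathcal C$* accepts the $H$-free graphs of $\mathcal C$, and rejects the $\epsilon$-far ones, with probability at least $2/3$. It has *one-sided error* if it always accepts the former. Query bounds are always independent of $n$, and $H$-freeness is *testable* if such a tester exists for every $\epsilon>0$.

Our testers reject only after discovering a copy of $H$, so they have one-sided error. We assume that $H$ has an edge and no isolated vertex: if $n<|H|$ we accept, and otherwise isolated vertices of $H$ are irrelevant. The next lemma is standard [7, 13] and uses color-coding [1].

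**Lemma 2.1.** *Let $k=|H|$. If $G$ is $\epsilon$-far from $H$-free, it has a packing of size at least $\epsilon n/|E(H)|$. For any packing and a uniformly random $\chi$, with probability at least $k^{-k}/2$, at least a $k^{-k}/2$ fraction of the copies are colored.*

*Proof.* Deleting the edges of a maximal packing destroys all copies. The fraction of colored copies lies in $[0,1]$ and has expectation $k^{-k}$. ∎

## 3 Testing $H$-freeness on graphs of bounded expansion

Fix a class $\mathcal C$ of bounded expansion and $G\in\mathcal C$, and let $k=|H|$. We may assume that $\epsilon$ is small. We write $a\lesssim b$ if $a\le C\log^{c}(1/\epsilon)\,b$, where $c$ depends only on $H$, and $C$ only on $H$ and $\mathcal C$. Each lemma is applied at most $|E(H)|$ times, so these constants remain bounded.

Until Section 3.4, $H$ is connected, and we fix a coloring $\chi$ and a packing of $\Omega(\epsilon n)$ colored copies. The packing is used only in the analysis. When the tester needs a parameter that depends on it, it *guesses* the parameter uniformly from a list of $\lesssim1$ candidates.

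### 3.1 Reduction to systems of samplers

We measure time in *ticks*. A query takes one tick, and procedures may also idle.

Let $F$ be a subgraph of $H$ and $\emptyset\ne S\subseteq V(F)$. A *tuple* is a map $t\colon S\to V(G)$ with $\chi(t(x))=x$ for all $x\in S$. We write $u\in t$ if $u$ is in its image.

**Definition 3.1.** A *sampler* for $(F,S)$ with *weight* $w_F$ is a randomized procedure $A_F$ that can be started at any non-isolated vertex $u$ whose role is in $S$. It takes at least one tick, and it either fails or outputs a tuple $t\ni u$. We require the following.

1. Each tuple $t\ni u$ is output with probability $w_F(t)/\deg(u)$.
2. When $t$ is output, the edges discovered so far contain a colored copy of $F$ extending $t$.

The point of the first condition is that $w_F(t)$ does not depend on the starting vertex. We put
$$\deg_F(u)=\sum_{t\ni u}w_F(t)\le\deg(u),\qquad W_F(u)=\deg(u)\cdot\mathbb E[\text{duration of }A_F(u)],$$
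both being zero if $A_F$ cannot start at $u$. The *work* of the sampler is $\sum_uW_F(u)$. We can *shrink* $S$ to a nonempty subset by restricting the outputs. The new weight of a tuple is then the sum of the weights of its extensions, and the work does not increase.

A *system* consists of a partition of $E(H)$ into subgraphs called *pieces*, a sampler for $(F,\partial F)$ for each piece $F$, and a subset $\mathcal H$ of our packing. Here $\partial F$ is the set of roles that $F$ shares with other pieces, or a single role if $F=H$. For $h\in\mathcal H$, let $w_F(h)=w_F(h|_{\partial F})$, and let $N_F(h)$ be the number of copies in $\mathcal H$ that agree with $h$ on $\partial F$.

Let $\mathcal C_0=\mathcal C$, and let $\mathcal C_{j+1}$ be obtained from $\mathcal C_j$ as in (F1).

**Definition 3.2.** A system with $|E(H)|-j$ pieces is *good* if:

- **(G1)** the total work $W$ of its samplers satisfies $W\lesssim n$;
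- **(G2)** $|\mathcal H|\gtrsim\epsilon n$, and $w_F(h)\gtrsim N_F(h)$ for all pieces $F$ and all $h\in\mathcal H$;
- **(G3)** there is a graph $\Gamma\in\mathcal C_j$ on $V(G)$ in which every tuple of positive weight forms a clique.

We start with one piece for each edge $xy$ of $H$. Its sampler makes one query and succeeds if it finds an edge with roles $x,y$. Every such edge has weight one. After shrinking to $\partial F$, this system is good: (G1) holds because $|E(G)|=O(n)$, (G2) by edge-disjointness, and (G3) with $\Gamma=G$.

We aim at a good system with a single piece.

### 3.2 Reduction to dominant tuples via races

Consider samplers satisfying (G1) and (G3). The graph $\Gamma$ is $d$-degenerate for a known constant $d$. Let the *owner* of a tuple of positive weight be its first vertex in a degeneracy order. Over all pieces, each vertex owns at most $a=k2^d$ tuples. Put $\eta=1/(4k^2a)$.

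For a piece $F$ and a tuple $t$ of positive weight, the *race on $(F,t)$* runs one process for each $x\in\partial F$. The process at $u=t(x)$ repeats the following step independently.

- With probability $1/2$, run $A_F(u)$, and stop if the output is $t$.
- For each piece $F'$ with $x\in\partial F'$, including $F$, with probability $\eta$ run $A_{F'}(u)$. If it outputs some $t'$, run the race on $(F',t')$ to its end.
- With the remaining probability, do nothing.

In every block of $k$ ticks, each process advances by one tick. The race ends with the block in which the first process stops. Its duration is therefore $T_F(t)=k\min_xT_x$, where $T_x$ is the time that process $x$ would take alone.

A race has no output and serves only to produce this duration. The first lemma shows that races are cheap on average. The second shows that a short race certifies that $t$ has few slow competitors at one of its vertices.

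**Lemma 3.3.** $\sum_F\sum_tw_F(t)\,\mathbb E\,T_F(t)\le4kaW$.

*Proof.* Let $T^{(i)}_F(t)$ be the duration when all races at nesting depth $i$ or more are skipped, so that $T_F^{(0)}(t)=0$. Every nested race is preceded by at least one tick. Hence $T_F^{(i)}(t)$ increases to $T_F(t)$ as $i\to\infty$.

Let $V_i=\sum_{F,t}w_F(t)\,\mathbb E\,T^{(i)}_F(t)$, and let $V_i(u)$ be the same sum restricted to $t\ni u$. Put $W(u)=\sum_FW_F(u)$.

Consider the process at $u\in t$ in the race defining $T_F^{(i+1)}(t)$. It makes $2\deg(u)/w_F(t)$ steps in expectation. A step has expected duration at most $(W(u)+\eta V_i(u))/\deg(u)$. By Wald's identity,
$$w_F(t)\,\mathbb E\,T_F^{(i+1)}(t)\le2k\big(W(u)+\eta V_i(u)\big).$$
Take for $u$ the owner of $t$, and sum over $F$ and $t$. Since $\sum_uV_i(u)\le kV_i$, we get
$$V_{i+1}\le2ka(W+\eta kV_i)=2kaW+V_i/2.$$
Thus $V_i\le4kaW$ for all $i$, and we conclude by monotone convergence. ∎

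**Lemma 3.4.** *Suppose that $\Pr[T_F(t)<2\theta]\ge1/2$. Then there is $x\in\partial F$ such that, for every piece $F'$ with $x\in\partial F'$ and every $\theta'>0$,*
$$\sum_{t'\ni t(x)}w_{F'}(t')\Pr[T_{F'}(t')\ge\theta']\le\frac k\eta\Big(1+\frac{2\theta}{\theta'}\Big)w_F(t).$$

*Proof.* Choose $x$ with $\Pr[T_x<2\theta]\ge1/(2k)$. Let $u=t(x)$, and denote the left-hand side by $D$. We may assume $D>0$.

Each step of process $x$ is the last one with probability $p=w_F(t)/(2\deg u)$. With probability $q=\eta D/\deg u$, it instead runs a race for $F'$ that lasts at least $\theta'$. The number $Z$ of steps of the second kind is geometric, and it takes each value with probability at most $p/q$. If $T_x<2\theta$, then $Z\le2\theta/\theta'$. Hence $1/(2k)\le(1+2\theta/\theta')\,p/q$, which is the claim. ∎

**Lemma 3.5.** *Consider a good system with at least two pieces. With probability $\gtrsim1$, the tester can turn it into a good system with the same pieces, and name distinct pieces $F_1,F_2$ and a role $m\in\partial F_1\cap\partial F_2$, such that in the new system*
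$$\deg_{F_i}(h(m))\lesssim w_{F_i}(h)\qquad\text{for all }h\in\mathcal H\text{ and }i=1,2.$$

*Proof.* Throughout the proof, $N_F(h)$ and $N(u)$ refer to the initial set $\mathcal H$.

*Normalizing the weights.* We have
$$\sum_{h\in\mathcal H}\frac{w_F(h)}{N_F(h)}\le\sum_tw_F(t)\le2|E(G)|.$$
So all but $O(\epsilon^2n)$ copies satisfy $w_F(h)\le\epsilon^{-2}N_F(h)$ for all $F$. For such a copy, let $\lambda_F\ge1$ be the least power of two with $w_F(h)\le\lambda_FN_F(h)$. By pigeonhole, the vector $(\lambda_F)_F$ is constant on a set $\mathcal H_1$ of $\gtrsim\epsilon n$ copies.

The tester guesses this vector, and keeps each output of $A_F$ only with probability $1/\lambda_F$. From now on $A_F$ and $w_F$ refer to these thinned samplers, and
$$N_F(h)\lesssim w_F(h)\le N_F(h)\qquad(h\in\mathcal H_1).\tag{1}$$

*Filtering by races.* Run the races with the thinned samplers. Let $\theta_F(t)$ be the largest power of two $\theta$ with $\Pr[T_F(t)\ge\theta]\ge1/2$. Then $\theta_F(t)\le2\,\mathbb E\,T_F(t)$. By (1) and Lemma 3.3,
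$$\sum_{h\in\mathcal H_1}\theta_F(h|_{\partial F})\lesssim n.$$
As before, there is a set $\mathcal H_2\subseteq\mathcal H_1$ of $\gtrsim\epsilon n$ copies on which each $\theta_F(h|_{\partial F})$ equals a constant $\theta_F\le\epsilon^{-2}$. The tester guesses these constants.

The new sampler $A'_F$ runs $A_F$, runs the race on its output $t$, and keeps $t$ if the race lasts at least $\theta_F$. The race does not depend on the starting vertex. So $A'_F$ is a sampler, with weight
$$w'_F(t)=w_F(t)\Pr[T_F(t)\ge\theta_F].$$
Lemma 3.3 gives (G1), and (G3) is inherited. For $h\in\mathcal H_2$ we have $w'_F(h)\ge w_F(h)/2$, which gives (G2) for any subset of $\mathcal H_2$ of size $\gtrsim\epsilon n$. Write $\deg'_F$ for the degrees of the new samplers.

*Comparing adjacent pieces.* Let $N_2(u)$ count the copies of $\mathcal H_2$ through $u$. Discard every copy of $\mathcal H_2$ that has a vertex $u$ with
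$$N_2(u)<\frac{|\mathcal H_2|}{2k|\mathcal H|}N(u).$$
Since $\sum_uN(u)=k|\mathcal H|$, at most half of $\mathcal H_2$ is discarded. For a remaining copy $h$, a role $x\in\partial F\cap\partial F'$ and $u=h(x)$, we obtain from (1)
$$\deg'_F(u)\gtrsim N_2(u)\gtrsim N(u)\ge N_{F'}(h)\ge w_{F'}(h).\tag{2}$$

*Choosing the two pieces.* Fix a remaining copy $h$. For each piece $F$, apply Lemma 3.4 to $h|_{\partial F}$ with $\theta=\theta_F$, obtaining a role $x_F\in\partial F$. Let $\sigma(F)\ne F$ be another piece containing $x_F$. With $u=h(x_F)$, the lemma gives
$$\deg'_F(u)\lesssim w_F(h),\qquad\deg'_{\sigma(F)}(u)\lesssim\Big(1+\frac{\theta_F}{\theta_{\sigma(F)}}\Big)w_F(h).\tag{3}$$
The first inequality and (2) imply $w_{\sigma(F)}(h)\lesssim w_F(h)$.

The map $\sigma$ has a cycle. Going around it shows that the weights $w_F(h)$ of its pieces are all within a factor $\lesssim1$ of each other. Let $F_1$ minimize $\theta_F$ on this cycle, and put $F_2=\sigma(F_1)$ and $m=x_{F_1}$. Then (3) gives, for $i=1,2$,
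$$\deg'_{F_i}(h(m))\lesssim w_{F_1}(h)\lesssim w'_{F_i}(h).$$
Finally, we keep the copies with the most frequent triple $(F_1,F_2,m)$, and the tester guesses this triple. ∎

### 3.3 Merging two pieces

The next construction stores some random choices in a *table*, so as to preserve (G3). An entry of the table is the result of a computation with its own random bits and its own oracle answers. The tester records these as they are used. Whenever the entry is needed, it replays the computation from the start, spending the same number of ticks, and extends the record if an earlier execution was interrupted.

We may thus regard all entries as drawn in advance. Probabilities and expected durations of later samplers are conditional on the tables, and given the tables, distinct runs are independent.

**Lemma 3.6.** *Given the outcome of Lemma 3.5, the tester can, with probability $\gtrsim1$, obtain a good system in which $F_1$ and $F_2$ are replaced by $F_1\cup F_2$.*

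*Proof.* Write $A_i,w_i,d_i,W_i,S_i$ for $A_{F_i},w_{F_i},\deg_{F_i},W_{F_i},\partial F_i$. Let $u$ have role $m$, with $d_1(u),d_2(u)>0$. Its table entry is computed by running each $A_i(u)$ until its first output $p_i(u)$. Thus $\Pr[p_i(u)=t]=w_i(t)/d_i(u)$, and the computation has expected duration $W_1(u)/d_1(u)+W_2(u)/d_2(u)$.

We define a sampler for $(F_1\cup F_2,S_1\cup S_2)$. Started at $v$, it takes the least $i$ with $\chi(v)\in S_i$ and proceeds as follows.

1. Run $A_i(v)$, and fail if it fails. Let $t_i$ be its output and $u=t_i(m)$.
2. Repeatedly run $A_1(u)$ or $A_2(u)$, chosen by a fair coin, until one succeeds. Fail unless it is $A_{3-i}$, and call its output $t_{3-i}$.
3. Compute the entry of $u$. Output $t_1\cup t_2$ if $t_1=p_1(u)$, $t_2=p_2(u)$, and these agree on $S_1\cap S_2$. Otherwise fail.

Each tuple that passes the last test has weight
$$w(t_1\cup t_2)=\frac{w_1(t_1)\,w_2(t_2)}{d_1(u)+d_2(u)},\tag{4}$$
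whatever the starting vertex. Since $V(F_1)\cap V(F_2)=S_1\cap S_2$, the discovered copies of $F_1$ and $F_2$ form a colored copy of their union. So this is a sampler.

*Work.* Let $W_{12}$ be the total work of $A_1$ and $A_2$. Step 1 contributes at most $W_{12}$. Weight each starting vertex by its degree. Then step 2 is reached at $u$ with total weight at most $k(d_1(u)+d_2(u))$, and it has expected duration
$$\frac{W_1(u)+W_2(u)}{d_1(u)+d_2(u)}.$$
Step 3 is reached at $u$ with total weight at most $k\min(d_1(u),d_2(u))$. Averaged over the new table, the work is therefore at most $(2k+1)W_{12}$.

*Copies.* Say that $h$ *survives* if $p_i(h(m))=h|_{S_i}$ for $i=1,2$. By Lemma 3.5, this has probability at least some $\beta\gtrsim1$. So, with probability at least $\beta/2$, at least a $\beta/2$ fraction of the copies survive. By Markov's inequality, with probability at least $\beta/4$ this happens and the work is at most $4(2k+1)W_{12}/\beta$. This gives (G1).

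For a survivor $h$, Lemma 3.5 and (4) give $w(h|_{S_1\cup S_2})\gtrsim\min(w_1(h),w_2(h))$. By (G2), this is $\gtrsim$ the number of copies agreeing with $h$ on $S_1\cup S_2$. Keeping the survivors and shrinking to $\partial(F_1\cup F_2)$ gives (G2).

*Sparsity.* Each $u$ of role $m$ lies in at most one tuple of positive weight (4). This tuple consists of $u$ and at most $k-1$ of its neighbors in $\Gamma$. Turn all these tuples into cliques. The resulting graph is a depth-one minor of $\Gamma\bullet K_k$: represent every vertex by its first clone, and contract the spare clones of $u$ into the representatives of these neighbors. This gives (G3). ∎

### 3.4 Testing $H$-freeness with near-linear query complexity

It remains to start the last sampler at a vertex chosen roughly in proportion to its degree. We adapt the short random walks of Eden, Ron and Rosenbaum [9].

**Lemma 3.7.** *Let $G$ be $d$-degenerate, with $d\ge1$, and let $J\ge2$. Take a random walk from a uniform vertex, of length uniform in $\{0,\dots,J\}$. The probability $\nu(u)$ of ending at a non-isolated vertex $u$ is at most $\deg(u)/n$. Outside a set $R$ of total degree at most $2^{1-J}dn$, it is at least $\deg(u)/(16dJ(J+1)n)$.*

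*Proof.* Let $\nu_i$ be the distribution after $i$ steps. The bound $\nu_i(u)\le\deg(u)/n$ holds for $i=0$ and is preserved by a step.

Let $R_0$ be the set of vertices of degree more than $4dJ$. Let $R_{j+1}$ consist of the vertices of $R_j$ with more than a $1/J$ fraction of their neighbors in $R_j$. The total degree of $R_{j+1}$ is at most $2J|E(G[R_j])|\le2dJ|R_j|$, which is at most half the total degree of $R_j$. So $R=R_J$ is small enough.

We claim that every $u\notin R_j$ satisfies
$$\sum_{i\le j}\nu_i(u)\ge\Big(1-\frac1J\Big)^j\frac{\deg(u)}{4dJn}.$$
This is clear for $j=0$. For the induction step we need only consider $u\in R_j\setminus R_{j+1}$, and we sum the bound over its neighbors outside $R_j$. Finally, $(1-1/J)^J\ge1/4$. ∎

**Theorem 3.8.** *For every graph $H$ there is a constant $c$ with the following property. On every class $\mathcal C$ of bounded expansion and for every $0<\epsilon\le1/2$, $H$-freeness can be tested in the random neighbor model with one-sided error and $O_{H,\mathcal C}(\epsilon^{-1}\log^c(1/\epsilon))$ queries.*

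*Proof.* Let $G$ be $\epsilon$-far from $H$-free, and suppose first that $H$ is connected. The tester draws $\chi$ at random and applies Lemmas 3.5 and 3.6 alternately. This only defines procedures and makes no query. By these lemmas and Lemma 2.1, with probability $\gtrsim1$ it obtains a good system whose only piece is $H$.

Choose $J=O(\log(1/\epsilon))$ so that the set $R$ of Lemma 3.7 has total degree at most $\epsilon^2n$. By edge-disjointness, at most $\epsilon^2n$ copies of $\mathcal H$ meet $R$.

A *trial* performs the walk of Lemma 3.7 and runs $A_H$ at its end. It is abandoned if it meets an isolated vertex or ends at a vertex of the wrong role. Its expected duration is at most $J+1+W/n\lesssim1$. By (G2), it discovers a copy of $H$ with probability at least
$$\sum_{u}\nu(u)\frac{\deg_H(u)}{\deg(u)}\gtrsim\frac1n\sum_{u\notin R}\deg_H(u)\gtrsim\epsilon,$$
where $\deg_H$ denotes the degrees of the sampler $A_H$.

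Repeating trials until one succeeds thus takes expected time $\lesssim1/\epsilon$. The tester stops after twice this bound, whether or not its guesses were right. Altogether it makes $\lesssim1/\epsilon$ queries and finds a colored copy with probability $\gtrsim1$.

If $H$ is disconnected, we do this independently for each component, with one common coloring $\chi\colon V(G)\to V(H)$. Colored copies of distinct components are disjoint, so we again find $H$ with probability $\gtrsim1$. In both cases, $\lesssim1$ independent repetitions raise the probability to $2/3$. ∎

## 4 Testing $H$-freeness on graphs of unbounded expansion

We now show that Theorem 3.8 extends to no other monotone class, even with a fixed power of $1/\epsilon$ in place of the first power. Fix a monotone class $\mathcal C$ of unbounded expansion and an integer $\ell\ge1$.

### 4.1 Reduction to subdivided hypergraphs

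A hypergraph is *linear* if any two hyperedges share at most one vertex.

**Lemma 4.1.** *There is $L\ge3$ such that, for every $D$, the class $\mathcal C$ contains a graph $B^*$ of the following form. Take a linear $5$-uniform hypergraph $B$ of minimum degree at least $D$, and replace each hyperedge by a new vertex joined to its five vertices by paths of length $L$.*

*Proof.* We first show that, for $t\ge2$, every graph of sufficiently large average degree contains the incidence graph of a linear $t$-uniform hypergraph of large minimum degree.

By (F2), we may pass to a bipartite $C_4$-free subgraph of large minimum degree $\Delta$, with sides $|X|\ge|Y|$. Keep each vertex of $Y$ with probability $\Delta^{-1/2}$. Some outcome $Z$ has $|Z|\le4|Y|/\sqrt\Delta$, while at least half the vertices of $X$ have $t$ neighbors in $Z$. Each of these vertices selects $t$ such neighbors. This defines a linear hypergraph on $Z$ with at least $\sqrt\Delta|Z|/8$ hyperedges. Repeatedly deleting vertices of degree less than $\sqrt\Delta/8$ leaves a nonempty hypergraph, as required.

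By unbounded expansion and pigeonhole, there is $r\ge0$ such that $\mathcal C$ contains graphs of arbitrarily large average degree with every edge subdivided exactly $r$ times. For $t=2$, the incidence graph above is a once-subdivided graph. Apply the statement twice with $t=2$ and then with $t=5$. This gives $L=4(r+1)$. ∎

We call the vertices of $B$ *ports* and the new vertices replacing hyperedges *centers*. Let $m$ be the number of hyperedges, so that $|B^*|=\Theta(m)$. Every port $v$ has degree at most $2m/D$, because its hyperedges contain $4\deg(v)$ distinct other ports, each of degree at least $D$. Below, $\rho\in(0,1)$ is fixed and $o(1)$ refers to $D\to\infty$.

### 4.2 Constructing hard instances via parity gates

Make the following independent choices. Each port $v$ receives a uniform *level* in $\{0,\dots,\ell\}$ and a uniform bit $s(v)$. Each hyperedge $e$ receives a uniform ordering $(v_0,\dots,v_4)$ and a *coin* $\xi_e\in\{0,1\}$, equal to $1$ with probability $\rho$. We call $v_0$ the *top* of $e$.

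We obtain $G_1\in\mathcal C$ from $B^*$ by deleting edges. Positions on a path are counted from its center.

- If $v_0$ has level $0$ and $s(v_0)=1$, then $e$ is a *marker*. Delete the second edge of the paths to $v_1,\dots,v_4$.
- If $v_0$ has level $i\ge1$ and the *lower ports* $v_1,v_2,v_3$ have level $i-1$, then $e$ is a *gate of level $i$*. Its *value* is
$$y_e=s(v_1)+s(v_2)+s(v_3)+\xi_es(v_0)\pmod2.$$
If $y_e=0$, delete only the first edge of the path to $v_4$.
- In all other cases, including gates of value $1$, delete the five edges at the center.

The graph $G_0$ is defined in the same way, except that all ports of level $\ell$ have bit $0$. In both graphs, no edge incident with a port is deleted.

Let $T_0$ be a path of length $L$ from a root to a vertex carrying four additional leaves. Let $T_i$ consist of a path of length $L$ from a root to a vertex, from which three paths of length $L$ lead to the roots of three disjoint copies of $T_{i-1}$. The tree $H_\ell$ is $T_\ell$ with five leaves added at its root.

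**Lemma 4.2.** *The graph $G_0$ is $H_\ell$-free. With probability $1-o(1)$, the graph $G_1$ is $\Omega_{\ell,L}(\rho)$-far from $H_\ell$-free.*

*Proof.* We show by induction that a port at which a copy of $T_i$ is rooted has level $i$ and bit $1$. A path of length $L$ from a port ends at a center, and conversely. For $i=0$, this center has degree five. It is thus a marker, whose only intact path leads to its top.

For $i\ge1$, the center has four intact paths, so it is a gate of value $0$. Three of the ports on these paths have level $i-1$ and bit $1$, and they must be the lower ports. The root is therefore the top, and $y_e=0$ forces $s(v_0)=1$. Only ports have degree at least six, so $G_0$ is $H_\ell$-free.

In $G_1$, call a port *active* if its bit is $1$. Call a hyperedge *useful* if it is a marker, or a gate with coin $1$ whose top and lower ports are active. Useful gates have value $0$.

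Condition on the level of an active port $v$. By linearity, its hyperedges are independently useful with top $v$, each with probability at least $c\rho$, where $c=(2\ell+2)^{-3}/5$. Call a port $v$ *typical* if at most $2\rho\deg(v)$ of its hyperedges have coin $1$ and, when $v$ is active, it is the top of at least $c\rho\deg(v)/2$ useful hyperedges. By Chebyshev's and Markov's inequalities, with probability $1-o(1)$:

- the atypical ports have total degree $o(m)$;
- the active ports of level $\ell$ have total degree at least $m/(\ell+1)$.

Assume both, and delete any $\delta\rho m$ edges. A hyperedge is *damaged* if one of its paths loses an edge. By induction on the level, call a typical active port $v$ *sound* if it is the top of at least $c\rho\deg(v)/4$ undamaged useful hyperedges whose lower ports, in the case of gates, are all sound.

Let $b_i$ be the total degree of the typical active ports of level $i$ that are not sound, and put $b_{-1}=0$. Count the useful hyperedges with such a top that are damaged or have a lower port that is not sound. This gives
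$$c\rho\,b_i/4\le\delta\rho m+2\rho\,b_{i-1}+o(m).$$
Hence $b_\ell=O_\ell(\delta m)+o(m)$. If $\delta$ is small enough in terms of $\ell$, some port of level $\ell$ is sound.

We embed $H_\ell$ greedily from this port. Each sound port offers at least $c\rho D/4$ hyperedges, and by linearity each port already used rules out at most one of them. For large $D$ the embedding succeeds. ∎

### 4.3 Testing trees requires unbounded exponents

**Lemma 4.3.** *Name the vertices by a uniformly random permutation. A $q$-query algorithm distinguishes $G_0$ from $G_1$ with advantage at most $q\rho^\ell+o(1)$.*

*Proof.* Fix the levels and orderings. Each query *touches* one hyperedge: the one whose paths contain the returned edge, or the one containing the queried vertex if that vertex is not a port. We show the algorithm the names of all vertices on the five paths of this hyperedge, and which of their edges were deleted.

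A query at a port touches a uniform hyperedge through it. A query at an unseen name is a query at a uniform unseen vertex. By linearity and the bound on degrees, with probability $1-O(q^2/D)$ each newly touched hyperedge shares at most one port with the earlier ones. We stop the experiment just before this fails. Consequently,

$(*)$ any $g\ge1$ touched gates have at least $2g+1$ lower ports in total.

To describe a touched hyperedge, we need only $s(v_0)$ if its top has level $0$, or $y_e$ if it is a gate. We generate these quantities lazily.

For $i<\ell$, a *request of level $i$* asks for the bit of a port of level $i$, or for the value of a gate of level $i+1$. It is a linear form over $\mathbb F_2$ in the bits of level $i$, plus the offset $\xi_es(v_0)$ in the case of a gate. The offsets are independent of the bits of level $i$. Repeated requests are answered from memory, and a new request is answered as follows.

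- If its form is linearly independent of the earlier forms of that level, return a fresh uniform bit.
- Otherwise, fix a linear dependency between it and earlier forms, and *open* every gate in this dependency that is not yet open. Opening $e$ means drawing $\xi_e$ and, if $\xi_e=1$, requesting $s(v_0)$. The answer is then determined.

For any fixed offsets, this procedure produces the correct distribution of answers at level $i$. By induction on $i$, the whole simulation is exact. It is identical for $G_0$ and $G_1$ until a bit of level $\ell$ is requested.

Let $P_i$ be the number of ports of level $i$ whose bit is requested, and let $g_i$ be the number of opened gates of level $i$. Then $P_0\le q$. For $i\ge1$ we have $\mathbb EP_i\le\rho\,\mathbb Eg_i$, because each opening draws a fresh coin.

The $g_i$ opened gates have $3g_i$ incidences with lower ports. If $g_i\ge1$, then by $(*)$ at least $2(2g_i+1)-3g_i\ge g_i$ ports are a lower port of exactly one of them. The bit of such a port was requested, since its variable cancels in a dependency. Hence $g_i\le P_{i-1}$, and $\mathbb EP_\ell\le q\rho^\ell$. ∎

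**Theorem 4.4.** *Let $\mathcal C$ be a monotone class of unbounded expansion. For every $\ell$ there is a tree $H$ such that testing $H$-freeness on $\mathcal C$ requires $\Omega(\epsilon^{-\ell})$ queries as $\epsilon\to0$, even with two-sided error.*

*Proof.* Take $H=H_\ell$, and let $\rho$ be a large constant times $\epsilon$. By Lemma 4.2, a tester distinguishes $G_0$ from $G_1$ with advantage at least $1/3-o(1)$. Letting $D\to\infty$ in Lemma 4.3 gives $q\rho^\ell\ge1/3$. ∎

## 5 Testing $H$-freeness on graphs with anchored cycles

We finally determine the monotone classes on which some bound independent of $n$ holds for every $H$.

**Definition 5.1.** A family of cycles is *anchored* if each connected component of its union has a vertex lying on all the cycles of that component. A class $\mathcal C$ has *anchored cycles* if for every $k$ there is $c$ such that every family $\mathcal H$ of edge-disjoint $k$-cycles in a graph of $\mathcal C$ has an anchored subfamily of size at least $|\mathcal H|/c$.

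In a colored packing, a role $x$ *determines* a role $y$, written $x\to y$, if copies that agree on $x$ also agree on $y$. This relation is reflexive and transitive, and it can only grow when we pass to a subfamily. A role is *private* if it determines every role, that is, if each of its vertices lies in only one copy. Other roles, and their vertices, are *hubs*.

A colored packing of $C_k$ in which some role is determined by all roles is anchored. Conversely, an anchored colored packing splits into at most $k$ such packings, according to the role of the common vertex of each component. We also use the following observation.

**Observation 5.2.** *In a $d$-degenerate graph, for every edge $xy$ of $H$, a colored packing $\mathcal H$ has a subfamily of size at least $|\mathcal H|/(2d)$ in which $x$ or $y$ is private.*

Indeed, orient the graph with out-degrees at most $d$, and number the edges leaving each vertex. Keep the copies in which the image of $xy$ has the most frequent direction and number. Two of them that share the tail of this edge share the edge, and so they are equal.

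### 5.1 Reduction to a spanning forest

The next proof uses the maximum-weight spanning tree argument known from join trees [4]. Acyclicity plays a related role in the testers of Chen and Yoshida [5].

**Lemma 5.3.** *On any class with bounded degeneracy and anchored cycles, $H$-freeness can be tested with one-sided error and $O(\epsilon^{-2|E(H)|})$ queries.*

*Proof.* Let $G$ be $d$-degenerate and $\epsilon$-far from $H$-free. Start with the colored packing of Lemma 2.1. Apply Observation 5.2 to each edge of $H$, and Definition 5.1 to each cycle of $H$. We obtain a packing $\mathcal H$ of size $\Omega(\epsilon n)$ in which every edge of $H$ has a private end, and every cycle of $H$ has a role determined by all the roles of that cycle.

Put $\alpha=|\mathcal H|/(4dn)=\Omega(\epsilon)$. As in [7, 13], repeatedly delete all copies through a vertex $v$ that lies in fewer than $\alpha\deg(v)$ of them. At most half of the copies are deleted. Now let $xy\in E(H)$, and let $v$ be a vertex of role $x$ in a remaining copy. With probability at least $\alpha$, a query at $v$ returns $h(y)$ for some remaining copy $h$ with $h(x)=v$.

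Weight each edge of $H$ by the number of roles determined by both of its ends, and take a maximum-weight spanning forest $T$. Let $xy\notin E(T)$, with $x$ private. The cycle that $xy$ closes in $T$ has a role $z$ determined by all of its roles. In particular $y\to z$.

Some edge of $T$ on this cycle is incident with $z$, and its weight is at least that of $xy$. So $z$ determines at least as many roles as $y$ does, which forces $z\to y$. Thus every role on the path of $T$ from $x$ to $y$ determines $y$.

Let $\phi$ be a map on $V(H)$ that agrees, on each edge of $T$, with some remaining copy. Along the path of $T$ from $x$ to $y$, all the images determine the same vertex of role $y$, which is $\phi(y)$. Hence $\phi(x)\phi(y)$ is an edge of the unique copy through $\phi(x)$. A query at $\phi(x)$ discovers it with probability at least $\alpha$.

The tester guesses $T$, a private root in each component, and a private end of each edge outside $T$. It maps the roots to uniform vertices, extends $\phi$ along $T$ by random neighbor queries, and makes one query for each remaining edge. Each root and each edge succeeds with probability $\Omega(\epsilon)$. So it finds a copy of $H$ with probability $\Omega(\epsilon^{2|E(H)|})$, and we repeat. ∎

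### 5.2 Exploring families of cycles that are not anchored

Let $\mathcal C$ be monotone, with bounded degeneracy but without anchored cycles. By Lemma 2.1, for some $k$ there is a sequence of colored packings $\mathcal H$ of $C_k$, in graphs of $\mathcal C$, whose anchored subfamilies all have size $o(|\mathcal H|)$. Passing to a subsequence, we may assume that they have the same relation $\to$. Call such a sequence *bad*, and choose one whose relation is maximal under inclusion.

Write $N=|\mathcal H|$. For a vertex $v$, let $\operatorname{cl}(v)$ be the set of vertices that lie on the copies through $v$ and have a role determined by that of $v$. All copies through $v$ contain $\operatorname{cl}(v)$. Let $M(v)$ be the largest number of copies containing both $v$ and a given vertex outside $\operatorname{cl}(v)$.

A role $x$ is *minimal* if $x\to z$ implies $z\to x$. A *type* is a class of mutually determining minimal roles. Every role determines some type. There are at least two types, since $\mathcal H$ is not anchored, and therefore minimal roles are hubs.

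**Lemma 5.4.** *Every edge of $C_k$ has a private end, $\sum_vM(v)=o(N)$, and every hub determines exactly one type.*

*Proof.* Subfamilies of size $\Omega(N)$ form a bad sequence again, so by maximality they have no new dependency. With Observation 5.2, this gives the first claim.

If the second claim failed, then along a subsequence some pair of roles $x\not\to y$ would contribute $\Omega(N)$ to the sum. For each vertex of role $x$, keep the copies with the most frequent vertex of role $y$. This retains $\Omega(N)$ copies and creates the dependency $x\to y$, a contradiction.

Suppose now that a hub $w$ determines minimal roles $x,y$ of distinct types. Let $D\to\infty$ so slowly that $kD\sum_vM(v)<N$. Repeatedly delete all copies through a vertex $v$ that lies in fewer than $kDM(v)$ remaining copies. Some copies remain. Let $V_x,V_y$ be their sets of vertices of roles $x,y$. By symmetry, assume $|V_x|\ge|V_y|$.

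For each $v\in V_x$, greedily choose a *flower* of $D$ remaining copies through $v$, pairwise disjoint outside $\operatorname{cl}(v)$. This is possible because each choice excludes at most $kM(v)$ copies. Let $\mathcal H'$ be the union of the flowers, so that $|\mathcal H'|=D|V_x|$. Since $w\to x$ and $x\not\to w$, the role $w$ is private in $\mathcal H'$.

Consider a subfamily of $\mathcal H'$ in which all roles determine a role $z$.

- If $x\not\to z$ in $\mathcal H$, the subfamily contains at most one copy of each flower.
- Otherwise $z\to x$, so $y$ determines $x$ in the subfamily. Two of its copies that agree on $y$ would lie in the same flower and meet outside $\operatorname{cl}(v)$. Hence it has at most $|V_y|$ copies.

Thus anchored subfamilies of $\mathcal H'$ have size at most $k|V_x|=o(|\mathcal H'|)$. A subsequence of the $\mathcal H'$ is then bad and has a larger relation, a contradiction. ∎

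Choose one role in each type. The *apex* of a hub $v$ is the vertex of $\operatorname{cl}(v)$ having the chosen role of the type that $v$ determines.

Let $G=G[\mathcal H]$. It belongs to $\mathcal C$ and has between $N$ and $kN$ vertices. Cutting the cycles of $\mathcal H$ at their hubs partitions $E(G)$ into paths with private interiors, called *segments*. A segment is *mixed* if its two ends determine different types. Otherwise its ends have the same apex.

We call a connected graph with at least one edge *bridgeless* if each of its edges lies on a cycle.

**Lemma 5.5.** *Fix $q$, and run a $q$-query algorithm on $G$ with randomly permuted names. The run can be coupled with a list of at most $q$ cycles of $\mathcal H$ covering all discovered edges, in which each cycle of $\mathcal H$ appears with probability $O(1/N)$. Moreover, with probability $1-o(1)$:*

1. *the discovered graph has treewidth less than $k$;*
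2. *for every bridgeless discovered subgraph $X$, some apex lies on all the cycles of $\mathcal H$ that meet $X$.*

*Proof.* Suppose that the queried vertex $v$ is a hub or has not been seen before. We list a uniform cycle of $\mathcal H$ through $v$, answer with one of its two edges at $v$, and *mark* the segment of this edge. Any other query is at a private vertex of a marked segment, and its answer stays in this segment.

An unseen vertex is uniform among at least $N/2$ vertices. Given the past, each cycle is then listed with probability at most $2k/N$. The cycles through one vertex form an anchored family, so $N(u)=o(N)$ for all $u$. Hence the new cycle avoids the earlier ones with probability $1-o(1)$.

A hub $v$ that has been seen lies on an earlier listed cycle. By induction, it is queried at a given step with probability $O(N(v)/N)$. So each cycle is again listed with probability $O(1/N)$. The new cycle meets an earlier one outside $\operatorname{cl}(v)$ with probability at most
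$$\sum_vO\Big(\frac{N(v)}N\Big)\cdot kq\,\frac{M(v)}{N(v)}=o(1).$$

Assume that none of these collisions occurs. Each listed cycle then meets the union of the earlier ones inside a single earlier cycle. Their vertex sets are the bags of a tree decomposition, which proves (1).

When a mixed segment is marked, one of its ends has an apex that lies on no earlier cycle. For a query at an unseen vertex, this holds for both ends. For a query at a seen hub $v$, the apex of the other end is outside $\operatorname{cl}(v)$, by Lemma 5.4.

A discovered cycle consists of whole marked segments. Suppose that one of them is mixed. Take the mixed one that was marked last, and its end $u$ with a new apex. Follow the cycle from $u$, away from this segment. The apex does not change until we reach another mixed segment. That segment was marked earlier and has an end with the same apex as $u$, a contradiction.

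So a bridgeless $X$ is a connected union of segments that are not mixed, and all of its hubs have the same apex. Every cycle of $\mathcal H$ that meets $X$ contains one of these hubs. This proves (2). ∎

### 5.3 Characterizing the monotone classes with testable $H$-freeness

The final argument increases a weak coloring number by taking two disjoint copies inside a ball, in the spirit of the splitter game [12].

**Theorem 5.6.** *Let $\mathcal C$ be a monotone class. Then $H$-freeness is testable on $\mathcal C$ with one-sided error for every graph $H$ if and only if $\mathcal C$ has bounded degeneracy and anchored cycles. In this case $O_{H,\mathcal C}(\epsilon^{-2|E(H)|})$ queries suffice.*

*Proof.* Sufficiency is Lemma 5.3. For necessity, assume that $H$-freeness is testable with one-sided error for every $H$. A one-sided tester on $\mathcal C$ rejects only after discovering a copy of $H$. Indeed, the spanning subgraph formed by the discovered edges belongs to $\mathcal C$ and produces the same answers with positive probability.

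Suppose first that $\mathcal C$ has unbounded degeneracy. For every large $D$, it contains a graph with $n$ vertices and at least $Dn$ edges. A random set of $\lceil2n/\sqrt D\rceil$ vertices spans at least $2n$ edges in expectation. Keep all vertices, but only the edges spanned by such a set. The result is $1$-far from $K_2$-free. Yet under random names, $q$ queries find an edge with probability $O(q/\sqrt D)$, a contradiction.

Suppose next that $\mathcal C$ has bounded degeneracy but does not have anchored cycles. Take the sequence of graphs $G=G[\mathcal H]$ of Section 5.2. Call a bridgeless graph $X$ *abundant* if, along some subsequence, $G$ is $\Omega(1)$-far from $X$-free. The cycle $C_k$ is abundant.

Every abundant graph is discovered by its tester, so it has treewidth less than $k$ by Lemma 5.5. By (F3), we may choose an abundant $X$ maximizing $\operatorname{wcol}_{2k}(X)$. We construct an abundant graph with a larger value.

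Run the tester for $X$ along the corresponding subsequence. With probability at least $1/2$, it discovers a copy of $X$ and the conclusions of Lemma 5.5 hold. Let $\alpha$ be the apex given by that lemma for this copy. Condition on this event and on a most likely role for $\alpha$. Each cycle of $\mathcal H$ is still listed with probability $O(1/N)$.

Let $X^+$ be the union of the listed cycles that meet the copy of $X$. They all pass through $\alpha$. Fix a minimal role of a type other than that of $\alpha$, and let $v$ be the vertex with this role on the first of these cycles. For all vertices $a,b$,
$$\Pr[v=a,\ \alpha=b]=O(M(a)/N).$$

Draw $v$ from its distribution. Then draw two outcomes $(X_1,X_1^+,\alpha_1)$ and $(X_2,X_2^+,\alpha_2)$ independently, conditionally on this $v$. By Lemma 5.4,
$$\Pr[\alpha_1=\alpha_2]\le\sum_a\max_b\Pr[v=a,\ \alpha=b]=o(1).$$
If $\alpha_1\ne\alpha_2$, then $X_1$ and $X_2$ are disjoint. Otherwise a cycle of $\mathcal H$ through a common vertex would contain both apexes, which have the same role.

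The graph $Y=X_1^+\cup X_2^+$ is bridgeless and has bounded size. All of its vertices are within distance $k$ of $v$. Along a subsequence, there is therefore a fixed graph $Y_0$ such that, with probability $\Omega(1)$, we have $\alpha_1\ne\alpha_2$ and $Y\cong Y_0$. Each edge of $G$ lies in $Y$ with probability $O(1/N)$. Destroying all copies of $Y_0$ thus requires $\Omega(N)$ deletions, so $Y_0$ is abundant.

The graph $Y_0$ has diameter at most $2k$ and contains two disjoint copies of $X$. In any order on $Y_0$, the least vertex is weakly $2k$-reachable from every vertex, and one of the two copies avoids it. Hence $\operatorname{wcol}_{2k}(Y_0)>\operatorname{wcol}_{2k}(X)$, a contradiction. ∎

## 6 Outlook

Two examples locate the boundary in Theorem 5.6. Let $\mathcal G$ be the class of graphs whose maximum degree is at most their girth. It is nowhere dense and contains regular graphs of every degree [16].

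First subdivide every edge once and close the class under subgraphs. This class is 2-degenerate and has unbounded expansion. Any of its graphs that contains a $k$-cycle has maximum degree at most $k$, so it has anchored cycles. It belongs to the second row of our table.

Now replace every edge by two paths of length two instead, as in the lower bound of [15], and close under subgraphs. This class is still 2-degenerate and nowhere dense. The edges of a graph of $\mathcal G$ give edge-disjoint 4-cycles, whose anchored subfamilies correspond to star forests. For a $D$-regular graph, these contain at most a $2/D$ fraction of the cycles. So, with the usual notion of distance, the theorem of [13] does not extend to nowhere dense classes.

We leave two questions open. A polylogarithmic gap remains between Theorem 3.8 and the lower bound $\Omega(1/\epsilon)$, and we do not know whether it can be closed for every $H$. Also, the necessity in Theorem 5.6 uses both monotonicity and one-sided error. What is the right condition for hereditary classes, or for testers with two-sided error?
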